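# A SHORT PROOF OF THE CHARACTERIZATION OF CONVEX, TRANSLATION INVARIANT AND SUBADDITIVE $g$-EXPECTATIONS

Claude

*Autonomous unpublished manuscript*

For Lipschitz generators with $g(t,y,0)=0$ and no continuity in time, Jiang [*Ann. Appl. Probab.* **18** (2008) 245–258] determined which $g$-expectations are translation invariant, convex, subadditive or positively homogeneous, and hence which of them induce convex or coherent risk measures. We derive all these results, in their static and conditional forms, from one lemma: an affine inequality holds for $\mathcal E_g$ exactly when it holds for $g$. The lemma is proved by applying the comparison theorem to explicit Itô processes that move only where the inequality for $g$ fails. No representation formula for the generator and no differentiation in time are needed.

*AMS subject classifications.* Primary 60H10; secondary 60H30, 91G70.

*Key words and phrases.* Backward stochastic differential equation, $g$-expectation, comparison theorem, convexity, risk measure.

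## 1. Introduction and preliminaries.

1.1. *Introduction.* Consider the backward stochastic differential equation (BSDE)

$$
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,\qquad 0\le t\le T, \tag{1.1}
$$

whose generator $g$ is Lipschitz in $(y,z)$ and vanishes at $z=0$. It is uniquely solvable for square integrable $\xi$ (Pardoux and Peng [9]). Following Peng [10], one calls $\mathcal E_g[\xi]:=Y_0$ the $g$-expectation and $\mathcal E_g[\xi|\mathcal F_t]:=Y_t$ the conditional $g$-expectation of $\xi$. Rosazza Gianin [11] used these operators to define the risk measures

$$
\rho^g(\xi):=\mathcal E_g[-\xi],\qquad \rho^g_t(\xi):=\mathcal E_g[-\xi|\mathcal F_t]. \tag{1.2}
$$

Properties of $g$ pass to these operators by the comparison theorem. The difficulty lies in the converse. For generators continuous in time, Briand et al. [2] and Rosazza Gianin [11] recovered properties of $g$ from those of the conditional operators. Jiang [8] removed the continuity and showed that the single functional $\mathcal E_g$ suffices. His proof rests on the representation

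$$
g(t,y,z)=L^1\text{-}\lim_{\varepsilon\downarrow0}\frac{\mathcal E_g[y+z\cdot(B_{t+\varepsilon}-B_t)|\mathcal F_t]-y}{\varepsilon}\qquad\text{for almost every }t, \tag{1.3}
$$

which he obtains from an earlier small-time result for BSDEs, Lebesgue's differentiation theorem and uniform integrability. Since (1.3) involves conditional operators, each hypothesis must also be carried from time $0$ to time $t$. For translation invariance and homogeneity this is done by a uniqueness theorem. For convexity it is done by a separate argument, after $g$ has been shown to be independent of $y$.

A second method is due to Coquet, Hu, Mémin and Peng [3], for generators continuous in time: solve the equation forward, stop it, and use strict comparison. Recently Shi, Fan and Jiang [12] combined this method with Lebesgue differentiation and a representation of generators through forward SDEs. Without continuity in time, they proved that $\mathcal E_{g_1}\le\mathcal E_{g_2}$ implies $g_1\le g_2$, and they deduced criteria that cover translation invariance and homogeneity. Convexity and subadditivity, which involve two terminal values, are not among their main results.

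This paper gives a shorter proof of Theorems 3.1–3.4, 4.1 and 4.2 of [8], under the same assumptions. We take from [3, 12] the idea of testing with a stopped forward process. The proof is simplified in two ways.

(a) The arguments above select a starting time and examine $g$ just after it, so they need continuity or a Lebesgue point. We select no such time. Because $g(t,y,0)=0$, a process satisfies the equation while it stands still. We can therefore run an explicit test process on the set of $(\omega,t)$ where the desired inequality fails, however irregular that set is, and freeze it elsewhere. This removes the representation formulas, the differentiation theorem and the forward SDEs.

(b) One lemma treats all four properties, and it leads directly from $\mathcal E_g$ to $g$. No separate passage from time $0$ to time $t$ is needed, and independence of $y$ becomes an elementary consequence.

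Apart from the solvability of (1.1), the only fact about BSDEs that we use is the classical comparison theorem, which the earlier proofs also use. It is recalled, with its proof, in Section 1.2. Section 2 contains the lemma. Section 3 deduces the four characterizations, and Section 4 treats risk measures.

1.2. *Preliminaries.* Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on $(\Omega,\mathcal F,P)$, with augmented natural filtration $(\mathcal F_t)$. Write $\mathcal H^2$ for the progressively measurable processes $\psi$, scalar or $\mathbf R^d$-valued, with $\mathbf E\int_0^T|\psi_t|^2dt<\infty$. Write $\mathcal S^2$ for the continuous adapted processes with $\mathbf E\sup_{t\le T}|\psi_t|^2<\infty$. The abbreviation "a.e." refers to $dP\times dt$.

The generator $g:\Omega\times[0,T]\times\mathbf R\times\mathbf R^d\to\mathbf R$ is progressively measurable for each $(y,z)$. We keep the labels of [8] for the two assumptions.

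(A1) For some constant $K\ge0$, a.e., $|g(t,y,z)-g(t,y',z')|\le K(|y-y'|+|z-z'|)$ for all $y,y',z,z'$.

(A3) A.e., $g(t,y,0)=0$ for all $y$.

After changing $g$ on a null set of $(\omega,t)$, we may assume that both hold everywhere. They imply

$$
|g(t,y,z)|\le K|z|. \tag{1.4}
$$

By [9], for each $\xi\in L^2(\mathcal F_T)$, equation (1.1) has exactly one solution in $\mathcal S^2\times\mathcal H^2$.

Properties of $g$ in $(y,z)$ are understood to hold a.e. Both sides of each inequality for $g$ below are continuous in all their real and vector parameters. So if such an inequality holds a.e. for each choice of parameters, then it holds outside one null set for all choices, as one sees by taking rational parameters.

Consider an Itô process

$$
X_t=X_0-\int_0^t f_s\,ds+\int_0^t V_s\cdot dB_s,\qquad X_0\in\mathbf R,\quad f,V\in\mathcal H^2. \tag{1.5}
$$

We call $r_t:=g(t,X_t,V_t)-f_t$ its *residual*. Solutions of (1.1) have residual zero. We need the following form of the comparison theorem.

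LEMMA 1.1 ([5], Theorem 2.2). *Assume* (A1) *and* (A3), *and let $X$ be as in* (1.5), *with residual $r$.*

(a) *If $r\le0$ a.e., $\xi\in L^2(\mathcal F_T)$ and $\xi\le X_T$, then $\mathcal E_g[\xi|\mathcal F_t]\le X_t$ a.s. for each $t$.*

(b) *If $r\ge0$ a.e. and $\mathcal E_g[X_T]\le X_0$, then $r=0$ a.e.*

PROOF. We recall the usual linearization. Let $(Y,Z)$ solve (1.1), and put $U=Y-X$ and $W=Z-V$. By (A1), the process

$$
(\beta_t,\gamma_t):=\frac{g(t,Y_t,Z_t)-g(t,X_t,V_t)}{U_t^2+|W_t|^2}\,(U_t,W_t)\qquad(0/0:=0)
$$

is bounded, and $dU_t=-(\beta_tU_t+\gamma_t\cdot W_t+r_t)\,dt+W_t\cdot dB_t$. Set

$$
\Gamma_t:=\exp\Big(\int_0^t\big(\beta_s-\tfrac12|\gamma_s|^2\big)\,ds+\int_0^t\gamma_s\cdot dB_s\Big).
$$

Itô's formula gives $d(\Gamma_tU_t)=-\Gamma_tr_t\,dt+\Gamma_t(W_t+U_t\gamma_t)\cdot dB_t$. The stochastic integral is a martingale, because $\Gamma\in\mathcal S^2$ and $W+U\gamma\in\mathcal H^2$. Hence

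$$
\Gamma_t(Y_t-X_t)=\mathbf E\Big[\Gamma_T(\xi-X_T)+\int_t^T\Gamma_sr_s\,ds\,\Big|\,\mathcal F_t\Big].
$$

Since $\Gamma>0$, this proves (a). Taking $t=0$ and $\xi=X_T$ proves (b). $\square$

## 2. Transfer lemma for generators of BSDEs.

Each of the four properties is a family of inequalities of the following form.

LEMMA 2.1 (Transfer lemma). *Assume* (A1) *and* (A3). *For fixed $a_1,a_2\ge0$ and $c\in\mathbf R$, the following are equivalent.*

(i) *For all $\xi_1,\xi_2\in L^2(\mathcal F_T)$,*

$$
\mathcal E_g[a_1\xi_1+a_2\xi_2+c]\le a_1\mathcal E_g[\xi_1]+a_2\mathcal E_g[\xi_2]+c.
$$

(ii) *For all $\xi_1,\xi_2\in L^2(\mathcal F_T)$ and $t\in[0,T]$, a.s.,*

$$
\mathcal E_g[a_1\xi_1+a_2\xi_2+c|\mathcal F_t]\le a_1\mathcal E_g[\xi_1|\mathcal F_t]+a_2\mathcal E_g[\xi_2|\mathcal F_t]+c.
$$

(iii) *A.e., for all $y_1,y_2\in\mathbf R$ and $z_1,z_2\in\mathbf R^d$,*

$$
g(t,a_1y_1+a_2y_2+c,\;a_1z_1+a_2z_2)\le a_1g(t,y_1,z_1)+a_2g(t,y_2,z_2).
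$$

PROOF. (iii) $\Rightarrow$ (ii). Let $(Y^i,Z^i)$ solve (1.1) with terminal value $\xi_i$. By (iii), the process $a_1Y^1+a_2Y^2+c$ has nonpositive residual, so Lemma 1.1(a) applies.

(ii) $\Rightarrow$ (i). Take $t=0$.

(i) $\Rightarrow$ (iii). Fix $y_1,y_2,z_1,z_2$ and $\delta>0$. Put

$$
a=a_1+a_2,\qquad \bar y=a_1y_1+a_2y_2+c,\qquad \bar z=a_1z_1+a_2z_2,
$$

$$
\Delta_t=g(t,\bar y,\bar z)-a_1g(t,y_1,z_1)-a_2g(t,y_2,z_2).
$$

Since $\delta$ is arbitrary, it suffices to show that the progressively measurable set

$$
A:=\{(\omega,t):\Delta_t(\omega)>2aK\delta\}
$$

is null. For $i=1,2$, define

$$
X^i_t:=y_i-\int_0^t\mathbf 1_A(s)\big(g(s,y_i,z_i)+K\delta\big)\,ds+\int_0^t\mathbf 1_A(s)\,z_i\cdot dB_s, \tag{2.1}
$$

and let $X:=a_1X^1+a_2X^2+c$. The integrands are bounded, by (1.4). Set

$$
\tau:=\inf\{t:\max_i|X^i_t-y_i|\ge\delta\}\wedge T,\qquad \theta_t:=\mathbf 1_A(t)\,\mathbf 1_{\{t\le\tau\}}.
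$$

For $t\le\tau$ we have $|X^i_t-y_i|\le\delta$ and $|X_t-\bar y|\le a\delta$. Stopping at $\tau$ replaces $\mathbf 1_A$ by $\theta$ in (2.1). Since $\theta$ takes only the values $0$ and $1$, (A3) gives

$$
g(t,y,\theta_tz)=\theta_t\,g(t,y,z)\qquad\text{for all }y,z. \tag{2.2}
$$

By (2.2) and (A1), the residual of $X^i_{\cdot\wedge\tau}$ is

$$
\theta_t\big[g(t,X^i_t,z_i)-g(t,y_i,z_i)-K\delta\big]\le0.
$$

Thus $\mathcal E_g[X^i_\tau]\le y_i$ by Lemma 1.1(a), and (i) yields

$$
\mathcal E_g[X_\tau]\le\bar y=X_0. \tag{2.3}
$$

Again by (2.2) and (A1), the residual of $X_{\cdot\wedge\tau}$ is

$$
r_t=\theta_t\Big[g(t,X_t,\bar z)-\sum_{i=1}^2a_ig(t,y_i,z_i)-aK\delta\Big]\ge\theta_t\,(\Delta_t-2aK\delta).
$$

By the definition of $A$, we have $r\ge0$, with $r>0$ wherever $\theta=1$. So (2.3) and Lemma 1.1(b) force $\theta=0$ a.e.

The stopped processes are therefore constant, and $X^i_\tau=y_i$ a.s. But $\max_i|X^i_\tau-y_i|=\delta$ on $\{\tau<T\}$, by continuity of paths. Hence $\tau=T$ a.s., and $\mathbf 1_A=\theta=0$ a.e. $\square$

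REMARK 2.1. The implication (iii) $\Rightarrow$ (ii) is the standard use of comparison; see [5, 11]. For generators independent of $y$, the processes $z\cdot B_t-\int_0^tg(s,z)\,ds$ are familiar from [4]. In (2.1), the factor $\mathbf 1_A$ takes the place of regularity in time, and the drift $K\delta$ absorbs the dependence on $y$.

REMARK 2.2. The proof uses (i) only for bounded $\xi_1,\xi_2$. It also applies when the $i$th term on each right-hand side has its own generator $g_i$ satisfying (A1) and (A3). One takes a common constant $K$ and uses $g_i$ for the $i$th term of $\Delta$ and for $Y^i$, $X^i$ and their residuals. The choice $(a_1,a_2,c)=(1,0,0)$ then gives the converse comparison theorem of [12], Theorem 3.1.

## 3. Four properties of $g$-expectations.

Throughout this section $g$ satisfies (A1) and (A3), and all operators act on $L^2(\mathcal F_T)$. Relations between conditional $g$-expectations hold a.s. for each choice of arguments. Each proof consists of choosing $(a_1,a_2,c)$ in Lemma 2.1.

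3.1. *Translation invariance.*

THEOREM 3.1 (Translation invariance, [8]). *The following are equivalent.*

(i) *$\mathcal E_g[\xi+c]=\mathcal E_g[\xi]+c$ for all $\xi$ and all $c\in\mathbf R$.*

(ii) *$\mathcal E_g[\xi+c|\mathcal F_t]=\mathcal E_g[\xi|\mathcal F_t]+c$ for all $\xi$, $c\in\mathbf R$ and $t\in[0,T]$.*

(iii) *$g$ does not depend on $y$.*

PROOF. Use the triples $(1,0,c)$ with $c\in\mathbf R$. The three conditions of Lemma 2.1 become (i) with "$\le$", (ii) with "$\le$", and

$$
g(t,y+c,z)\le g(t,y,z)\qquad\text{for all }y,c,z. \tag{3.1}
$$

In each of them, equality follows on replacing $(\xi,c)$ by $(\xi+c,-c)$, or $(y,c)$ by $(y+c,-c)$. Equality in (3.1) is (iii). $\square$

3.2. *Convexity, subadditivity and positive homogeneity.*

THEOREM 3.2 (Convexity, [8]). *The following are equivalent.*

(i) *$\mathcal E_g$ is convex.*

(ii) *$\mathcal E_g[\cdot|\mathcal F_t]$ is convex for every $t\in[0,T]$.*

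(iii) *$g$ does not depend on $y$ and is convex in $z$.*

PROOF. The triples $(\alpha,1-\alpha,0)$ with $\alpha\in[0,1]$ show that (i) and (ii) are each equivalent to joint convexity of $g$ in $(y,z)$. Clearly (iii) implies joint convexity. Conversely, if $g$ is jointly convex, then $y\mapsto g(t,y,z)$ is a convex function on $\mathbf R$. It is bounded by (1.4), hence constant, and (iii) follows. $\square$

THEOREM 3.3 (Subadditivity, [8]). *The following are equivalent.*

(i) *$\mathcal E_g$ is subadditive.*

(ii) *$\mathcal E_g[\cdot|\mathcal F_t]$ is subadditive for every $t\in[0,T]$.*

(iii) *$g$ does not depend on $y$ and is subadditive in $z$.*

PROOF. The triple $(1,1,0)$ shows that (i) and (ii) are each equivalent to joint subadditivity of $g$ in $(y,z)$. Clearly (iii) implies joint subadditivity. Conversely, joint subadditivity and (A3) give

$$
g(t,y+c,z)\le g(t,y,z)+g(t,c,0)=g(t,y,z).
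$$

This is (3.1), so $g$ does not depend on $y$, and (iii) follows. $\square$

THEOREM 3.4 (Positive homogeneity, [8]). *The following are equivalent.*

(i) *$\mathcal E_g[\alpha\xi]=\alpha\mathcal E_g[\xi]$ for all $\xi$ and all $\alpha\ge0$.*

(ii) *$\mathcal E_g[\alpha\xi|\mathcal F_t]=\alpha\mathcal E_g[\xi|\mathcal F_t]$ for all $\xi$, $\alpha\ge0$ and $t\in[0,T]$.*

(iii) *A.e., $g(t,\alpha y,\alpha z)=\alpha g(t,y,z)$ for all $y,z$ and all $\alpha\ge0$.*

PROOF. For $\alpha=0$, all three identities hold by (A3). The triples $(\alpha,0,0)$ with $\alpha>0$ show that the three statements are equivalent when "$=$" is replaced by "$\le$". Each of these inequalities, applied with $1/\alpha$ to $\alpha\xi$ or to $(\alpha y,\alpha z)$, gives its own reverse. $\square$

REMARK 3.1. The equivalence of (i) and (iii) in Theorems 3.1 and 3.4 also follows from Proposition 3.4 of [12]. The observation that a convex generator satisfying (A1) and (A3) cannot depend on $y$ is known; compare [2, 11].

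## 4. Risk measures induced by $g$-expectations.

We recall the static notions of [1, 6, 7] and the dynamic ones of [11], taking $L^2(\mathcal F_T)$ as the set of positions.

DEFINITION 4.1. A map $\rho:L^2(\mathcal F_T)\to\mathbf R$ is a *convex risk measure* if it is convex, nonincreasing, and satisfies $\rho(\xi+c)=\rho(\xi)-c$ for all $c\in\mathbf R$. It is *coherent* if it is also positively homogeneous.

DEFINITION 4.2. A family of maps $\rho_t:L^2(\mathcal F_T)\to L^0(\mathcal F_t)$, $t\in[0,T]$, is a *dynamic convex* (resp. *coherent*) *risk measure* if $\rho_T(\xi)=-\xi$ and each $\rho_t$ has, almost surely, the corresponding properties of Definition 4.1.

THEOREM 4.1 ([8]). *Assume* (A1) *and* (A3), *and define $\rho^g$ and $\rho^g_t$ by* (1.2). *The following are equivalent.*

(i) *$\rho^g$ is a convex risk measure.*

(ii) *$(\rho^g_t)_{t\in[0,T]}$ is a dynamic convex risk measure.*

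(iii) *$\mathcal E_g$ is convex.*

(iv) *$g$ does not depend on $y$ and is convex in $z$.*

PROOF. The definitions give (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii), and Theorem 3.2 gives (iii) $\Rightarrow$ (iv).

Assume (iv). By Theorems 3.1 and 3.2, each $\rho^g_t$ is convex and satisfies $\rho^g_t(\xi+c)=\rho^g_t(\xi)-c$. If $\xi\le\eta$, then Lemma 1.1(a) with $X_t=\mathcal E_g[\eta|\mathcal F_t]$ gives $\mathcal E_g[\xi|\mathcal F_t]\le\mathcal E_g[\eta|\mathcal F_t]$, so $\rho^g_t$ is nonincreasing. Finally, $\rho^g_T(\xi)=-\xi$ by (1.1). This proves (ii). $\square$

THEOREM 4.2 ([8]). *In the same setting, the following are equivalent.*

(i) *$\rho^g$ is a coherent risk measure.*

(ii) *$(\rho^g_t)_{t\in[0,T]}$ is a dynamic coherent risk measure.*

(iii) *$\mathcal E_g$ is sublinear, that is, subadditive and positively homogeneous.*

(iv) *$g$ does not depend on $y$ and is sublinear in $z$.*

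PROOF. A positively homogeneous map is convex exactly when it is subadditive. Each statement is therefore the corresponding statement of Theorem 4.1 together with positive homogeneity of $\rho^g$, of all the $\rho^g_t$, of $\mathcal E_g$ or of $g$, respectively. These four additional conditions are equivalent by Theorem 3.4. $\square$
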